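\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sfE}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[2]{\smallskip\noindent\textbf{Case #1} (#2).}

\title{Distinct distances between a curve and an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pach and de Zeeuw proved that there are $\Omega(n^{4/3})$ distinct distances between $n$ points on one algebraic curve and $n$ points on another, apart from exceptions involving lines and circles. We show that the second curve is not needed: $n$ points on a curve of bounded degree containing no line or circle determine $\Omega(n^{4/3-\eps})$ distances to \emph{any} $n$ points in the plane. For lines and circles we obtain the same bound under the usual nondegeneracy conditions, improving the known exponents $14/11$ and $5/4$.

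The proof uses a form of the proximity technique in which only one of the two sets has to be ordered.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}\label{subsec:background}

In 1946, Erd\H{o}s \cite{Erd46} asked how few distinct distances a set of $n$ points in the plane can determine. A square lattice has $\Theta(n/\sqrt{\log n})$ distances, and Guth and Katz \cite{GK15} showed that every set has $\Omega(n/\log n)$.

Much larger lower bounds hold once the points are confined to curves. Write $\abs{ap}$ for the distance from $a$ to $p$, and for finite sets $A, P \subseteq \RR^2$ put
\[
\Delta(A,P) = \{\abs{ap} \mid a \in A,\ p \in P\}.
\]
Throughout the paper, $m = \abs{A}$ and $n = \abs{P}$. If $A$ and $P$ are placed suitably on two parallel lines, two orthogonal lines, or two concentric circles, then $\abs{\Delta(A,P)} = O(m+n)$. Confirming a conjecture of Purdy, Elekes and R\'onyai \cite{ER00} showed that no other pair of lines behaves this way when $m = n$. Pach and de Zeeuw \cite{PZ17}, extending work of Sharir, Sheffer, and Solymosi \cite{SSS13}, showed that these are the only exceptions among all pairs of irreducible algebraic curves. For every other pair of curves of bounded degree, they proved that
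\begin{equation}\label{eqn:pz}
\abs{\Delta(A,P)} = \Omega(\min\{m^{2/3}n^{2/3},\, m^2,\, n^2\}).
\end{equation}

Less is known about the \emph{one-sided} problem, in which $A$ lies on a curve $\gamma$ but $P$ does not have to. The following bounds have been obtained, where $\eps > 0$ is arbitrary.
\begin{itemize}
\item For a general algebraic curve $\gamma$ and an arbitrary set $P$, McLaughlin and Omar \cite{MO18} proved the bound $\Omega(\sqrt{mn/\log n})$ for $m \geq \sqrt{n}$. When $m = n$, this is sublinear.
\item When $\gamma$ is a line, and no two points of $P$ lie on a line parallel or orthogonal to it, Bruner and Sharir \cite{BS18} proved \eqref{eqn:pz} with the extra term $m^{10/11}n^{4/11-\eps}$ in the minimum. When $m = n$, this gives $\Omega(n^{14/11-\eps})$.
\item When $\gamma$ is a circle, and no two points of $P$ lie on a circle concentric with it, McDonald, McDonald, Passant, and Sahay \cite{MMPS21} proved \eqref{eqn:pz} with the extra term $mn^{1/4-\eps}$. When $m = n$, this gives $\Omega(n^{5/4-\eps})$.
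\item When $\gamma$ is the graph of a polynomial of degree at least $3$, and $P$ is a Cartesian product of two sets of size $m$, Raz \cite{Raz25} proved the bound $\Omega(m^{5/3-\eps})$.
\end{itemize}

The standard route to bounds of this kind goes through the \emph{distance energy}
\[
\sfE(A,P) = \abs{\{(a,b,p,q) \in A^2 \times P^2 \mid \abs{ap} = \abs{bq}\}}.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:cs}
\abs{\Delta(A,P)} \geq \frac{m^2n^2}{\sfE(A,P)}.
\end{equation}
To bound the energy, one views $(a,b)$ as a point of $\gamma \times \gamma$ and $(p,q)$ as a curve in that surface, and counts incidences. For arbitrary $P$ these curves depend on up to four parameters. The incidence bound then has an additional term, and this term is responsible for the exponents $14/11$ and $5/4$.

Solymosi and Zahl \cite{SZ24} found that it can pay to count only those quadruples in which $a$ is near $b$ and $p$ is near $q$. With this \emph{proximity} technique, they raised the exponent for two lines from $4/3$ to $3/2$. Proximity was combined with the incidence bound of Sharir and Zahl \cite{SZ17} by Das and Sheffer \cite{DS25}, for separated points in a strip, and by Raz \cite{Raz25}, for Cartesian products. We use the same combination. In these works, nearness in $P$ is defined by sorting coordinates, which relies on the special shape of $P$.

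\subsection{Our problem and main result}

We ask for which algebraic curves $\gamma$ it is true that $n$ points on $\gamma$ determine superlinearly many distances to every set of $n$ points in the plane. The examples above rule out any curve containing a line or a circle. We show that all other curves have this property, and that up to a factor of $n^\eps$, the bound is the one in \eqref{eqn:pz}.

For a nonzero polynomial $g \in \RR[x,y]$, let $\cZ(g)$ be its zero set in $\RR^2$. We call $\cZ(g)$ an \emph{algebraic curve of degree at most $d$} if $\deg g \leq d$.

\begin{theorem}\label{thm:main}
Let $\gamma$ be an algebraic curve of degree at most $d$ which contains no line and no circle. Let $A \subseteq \gamma$ be a set of $m$ points, and let $P \subseteq \RR^2$ be any set of $n$ points. Then for every $\eps > 0$,
\[
\abs{\Delta(A,P)} = \Omega(\min\{mn^{1/3-\eps},\, m^{2/3}n^{2/3},\, m^2,\, n^2\}),
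\]
with an implicit constant depending only on $d$ and $\eps$.
\end{theorem}

When $m = n$, the bound is $\Omega(n^{4/3-\eps})$. When $n = m^2$, it is $\Omega(m^{5/3-\eps})$, so Raz's bound holds with no product structure. We do not expect the exponent $4/3$ to be optimal, and we do not determine the true one.

\subsection{A statement for lines and circles}

Theorem \ref{thm:main} follows from a result that applies to lines and circles as well. We call $\gamma$ \emph{irreducible} if it is infinite and equals $\cZ(g)$ for an irreducible $g \in \RR[x,y]$. Its \emph{special curves} are defined as follows.
\begin{itemize}
\item If $\gamma$ is a line, they are the lines parallel or orthogonal to $\gamma$, including $\gamma$ itself.
\item If $\gamma$ is a circle, they are the circles concentric with $\gamma$, including $\gamma$ itself.
\item Otherwise there are none.
\end{itemize}

\begin{theorem}\label{thm:general}
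Let $\gamma$ be an irreducible curve of degree at most $d$, and let $A \subseteq \gamma$ and $P \subseteq \RR^2$ be sets of $m$ and $n$ points. Let $k$ be the least positive integer such that every special curve contains at most $k$ points of $P$. Then for every $\eps > 0$,
\[
\abs{\Delta(A,P)} = \Omega\left(\min\left\{\frac{mn^{1/3-\eps}}{k^{1/3}},\ \frac{m^{2/3}n^{2/3}}{k^{1/3}},\ m^2,\ \frac{n^2}{k}\right\}\right),
\]
with an implicit constant depending only on $d$ and $\eps$.
\end{theorem}

For $k = 1$ and $m = n$, this improves the exponents of both \cite{BS18} and \cite{MMPS21} to $4/3$. For general $k$ and $m = n$, the first term is the smallest, since $k \leq n$. Solving for $k$ shows that the three exceptional pairs of curves remain the only source of few distances when $P$ is unrestricted.

\begin{corollary}\label{cor:structure}
In the setting of Theorem \ref{thm:general}, suppose that $m = n$ and $\abs{\Delta(A,P)} \leq Kn$. Then for every $\eps > 0$, either $K = \Omega(n^{1/3-\eps})$, or $\gamma$ is a line or a circle and one of its special curves contains $\Omega(n^{1-\eps}/K^3)$ points of $P$.
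\end{corollary}

\subsection{Overview}\label{subsec:overview}

From now on, implicit constants may depend on $d$ and on the small parameters $\eps$ and $\eta$, and on nothing else.

To deduce Theorem \ref{thm:main} from Theorem \ref{thm:general}, factor the polynomial defining $\gamma$. The irreducible factors with finite zero sets account for $O(1)$ points. So either $m = O(1)$, in which case there is nothing to prove, or some irreducible curve contained in $\gamma$ has $\Omega(m)$ points of $A$. This curve is neither a line nor a circle, so Theorem \ref{thm:general} applies to it with $k = 1$.

In proving Theorem \ref{thm:general}, we write $\gamma = \cZ(g)$ with $g$ irreducible, and take $d = \deg g$. We denote the coordinates of a point $a$ by $a_x$ and $a_y$. We make two assumptions for the rest of the paper.
\begin{enumerate}[(1)]
\item\label{item:coords} The coefficient of $y^d$ in $g$ is $1$, and the points of $A$ have distinct $x$-coordinates. If $\gamma$ is a line, then $g = y$.
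\item\label{item:center} If $\gamma$ is a circle, then its center is not in $P$.
\end{enumerate}
We can arrange \ref{item:coords} by applying a rigid motion and rescaling $g$. We can arrange \ref{item:center} by deleting one point, since the theorem is trivial for $n = 1$. By \ref{item:center} and B\'ezout's theorem,
\begin{equation}\label{eqn:bezout}
\abs{\{a \in \gamma \mid \abs{ap} = \delta\}} \leq 2d \qquad \text{for all $p \in P$ and $\delta \geq 0$.}
\end{equation}
In view of \eqref{eqn:cs}, Theorem \ref{thm:general} reduces to the following estimate.

\begin{lemma}\label{lem:energy}
For every $\eps > 0$,
\[
\sfE(A,P) = O(k^{1/3}mn^{5/3+\eps} + k^{1/3}m^{4/3}n^{4/3} + n^2 + km^2).
\]
\end{lemma}

The next lemma, proved in Section \ref{sec:partition}, provides a notion of nearness in an arbitrary set $P$.

\begin{lemma}\label{lem:partition}
Let $1 \leq r \leq \min\{m, \sqrt{n}\}$. Then we can partition $A$ into \emph{blocks} $A_i$ of size $O(m/r)$, and $P$ into \emph{parts} $P_j$ of size $O(n/r^2)$, so that every distance belongs to $\Delta(A_i,P_j)$ for only $O(r^2)$ pairs $(i,j)$.
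\end{lemma}

There are roughly $r^3$ pairs $(i,j)$ in all. So once the distance and the part of $p$ are known, the block of $a$ is essentially determined.

In Section \ref{sec:factors}, we attach a plane curve to each pair $(p,q) \in P^2$ and show that these curves rarely overlap. In Section \ref{sec:energy}, we combine the two ingredients to prove Lemma \ref{lem:energy}.

\section{Proximity in an arbitrary set}\label{sec:partition}

This section is devoted to Lemma \ref{lem:partition}. The points at distance $\delta$ from a given piece of $\gamma$ form a region of bounded complexity. For a fixed $\delta$, the regions belonging to different pieces have bounded overlap. We partition $P$ so that the boundary of any such region splits only $O(r)$ parts.

\subsection{The blocks}

Sort $A$ by $x$-coordinate and cut it into consecutive blocks $A_i$ of size $\lceil m/r \rceil$, of which the last may be smaller. There are at most $\lceil r \rceil$ blocks. Let $I_i$ be the smallest closed interval containing the $x$-coordinates of the points of $A_i$, and let $\gamma_i = \gamma \cap (I_i \times \RR)$. By assumption \ref{item:coords}, the sets $\gamma_i$ are pairwise disjoint and compact.

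We say that $p$ \emph{reaches $\gamma_i$ at distance $\delta$} if $\abs{ap} = \delta$ for some $a \in \gamma_i$. There are finitely many triples $(p,\delta,i)$ with $p \in P$ and $\delta \in \Delta(A,P)$. So by compactness we can choose $\tau > 0$ with the following property: for each such triple, if $p$ does not reach $\gamma_i$ at distance $\delta$, then $\bigl\lvert \abs{ap} - \delta \bigr\rvert > 2\tau$ for all $a \in \gamma_i$. Define
\[
N_{i,\delta} = \bigl\{z \in \RR^2 \bigm| \bigl\lvert \abs{az} - \delta \bigr\rvert < \tau \text{ for some } a \in \gamma_i\bigr\}.
\]

For every $p \in P$, choose a point $p^*$ with $\abs{pp^*} < \tau$, in such a way that the $2n$ coordinates of the chosen points are algebraically independent over $\QQ$. These points are used only to define the partition.

\begin{claim}\label{claim:regions}
Let $\delta \in \Delta(A,P)$.
\begin{enumerate}[(a)]
\item\label{item:member} For $p \in P$, we have $p^* \in N_{i,\delta}$ if and only if $p$ reaches $\gamma_i$ at distance $\delta$. In particular, $p^* \in N_{i,\delta}$ for at most $2d$ values of $i$.
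\item\label{item:boundary} The boundary of each $N_{i,\delta}$ is contained in an algebraic curve of degree $O(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
For every $a$, the distances $\abs{ap}$ and $\abs{ap^*}$ differ by less than $\tau$. This and the choice of $\tau$ give the equivalence in \ref{item:member}. The bound $2d$ follows from \eqref{eqn:bezout}, because the $\gamma_i$ are disjoint.

The set $N_{i,\delta}$ is defined by a first-order formula depending only on $d$, whose parameters are $\delta$, $\tau$, the endpoints of $I_i$, and the coefficients of $g$. By quantifier elimination over $\RR$ (see \cite{BPR06}), it is a Boolean combination of sign conditions on $O(1)$ polynomials of degree $O(1)$. Discard those that are identically zero. Near a point where none of the others vanishes, all the signs are constant. So the product of these polynomials vanishes on the boundary, which proves \ref{item:boundary}.
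\end{proof}

\subsection{The parts}

We use the polynomial partitioning theorem of Guth and Katz \cite{GK15}. The two bounds on numbers of cells in the statement below are standard, and hold for every polynomial of degree at most $D$; see \cite[Theorem A.2]{ST12}.

\begin{theorem}\label{thm:gk}
For every set of $n$ points in $\RR^2$ and every integer $D \geq 1$, there is a nonzero $h \in \RR[x,y]$ of degree at most $D$ such that each connected component of $\RR^2 \setminus \cZ(h)$ contains $O(n/D^2)$ of the points. There are $O(D^2)$ such components, called \emph{cells}, and an algebraic curve of degree at most $e$ meets $O_e(D)$ of them.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:partition}]
Apply Theorem \ref{thm:gk} to the points $p^*$ with $D = \lceil r \rceil$. Fewer than $\binom{D+2}{2}$ of them lie on $\cZ(h)$. Indeed, if $\binom{D+2}{2}$ points lie on a curve of degree at most $D$, then their interpolation determinant vanishes, and this determinant is a nonzero integer polynomial in their coordinates.

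Each $p$ with $p^* \in \cZ(h)$ forms a part by itself. We group the remaining points $p$ according to the cell containing $p^*$. This gives $O(r^2)$ nonempty parts $P_j$, each of size $O(n/r^2)$. Write $P_j^* = \{p^* \mid p \in P_j\}$.

Fix $\delta \in \Delta(A,P)$. If $\delta \in \Delta(A_i,P_j)$, then $P_j^*$ meets $N_{i,\delta}$ by Claim \ref{claim:regions}\ref{item:member}. This can happen in two ways.
\begin{itemize}
\item The set $P_j^*$ is contained in $N_{i,\delta}$. By Claim \ref{claim:regions}\ref{item:member}, each $j$ allows at most $2d$ values of $i$. So there are $O(r^2)$ such pairs $(i,j)$.
\item The set $P_j^*$ has one point inside $N_{i,\delta}$ and another outside. Then $P_j$ is not a singleton, so it comes from a cell. This cell is connected, so it meets the boundary of $N_{i,\delta}$. By Claim \ref{claim:regions}\ref{item:boundary} and Theorem \ref{thm:gk}, each $i$ allows $O(r)$ values of $j$. Again there are $O(r^2)$ such pairs. \qedhere
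\end{itemize}
\end{proof}

\section{Curves with a common factor}\label{sec:factors}

We now set up the incidence problem. As in the work of Pach and de Zeeuw \cite{PZ17}, overlaps between the curves will be traced to affine symmetries of $\gamma$. Here we must do this for all pairs $(p,q)$ in the plane.

\subsection{The curves}

Let $\gamma_\CC$ be the zero set of $g$ in $\CC^2$. The polynomial $g$ is irreducible over $\CC$: otherwise it would be a scalar multiple of a product of two coprime conjugate factors, and $\gamma$ would be finite. B\'ezout's theorem therefore gives the following fact.
\begin{equation}\label{eqn:divides}
\text{A polynomial vanishing at infinitely many points of $\gamma_\CC$ is a multiple of $g$.}
\end{equation}

For $p \in \RR^2$ and $a \in \CC^2$, let $\rho_p(a) = (a_x - p_x)^2 + (a_y - p_y)^2$. If $p \in P$, then $\rho_p$ is not constant on $\gamma$, by \eqref{eqn:bezout}. So \eqref{eqn:divides} implies that
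\begin{equation}\label{eqn:finite}
\text{for $p \in P$, the function $\rho_p$ takes each value finitely many times on $\gamma_\CC$.}
\end{equation}
A \emph{solution} of $(p,q)$ is a pair $(a,b) \in \gamma_\CC \times \gamma_\CC$ with $\rho_p(a) = \rho_q(b)$.

For $x, x' \in \CC$, let $y_1, \ldots, y_d$ be the roots of $g(x,\cdot)$ and let $y_1', \ldots, y_d'$ be the roots of $g(x',\cdot)$, listed with multiplicity. Define
\[
R_{pq}(x,x') = \prod_{i=1}^d \prod_{j=1}^d \bigl(\rho_p(x,y_i) - \rho_q(x',y_j')\bigr).
\]
This expression is symmetric in each list of roots, and $g$ is monic in $y$. So it is a real polynomial of degree $O(1)$ in $x$, $x'$, and the four coordinates of $(p,q)$. It vanishes at $(x,x')$ exactly when $(x,x') = (a_x,b_x)$ for some solution $(a,b)$ of $(p,q)$. For $p, q \in P$, each $x$ allows only finitely many such $x'$ by \eqref{eqn:finite}, so $R_{pq}$ is not the zero polynomial.

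\begin{lemma}\label{lem:factors}
We can label $O(kn)$ of the pairs in $P^2$ as \emph{exceptional}, and the rest as \emph{ordinary}, so that the following holds. For each ordinary pair $(p,q)$, there are $O(k)$ ordinary pairs $(p',q')$ for which $R_{pq}$ and $R_{p'q'}$ have a nonconstant common factor.
\end{lemma}

\subsection{Lines}

First suppose that $\gamma$ is the $x$-axis. Then
\[
R_{pq}(x,x') = (x - p_x)^2 - (x' - q_x)^2 + p_y^2 - q_y^2.
\]
Call $(p,q)$ exceptional if $p_y^2 = q_y^2$. There are at most $2kn$ such pairs, because horizontal lines are special.

For an ordinary pair, $R_{pq}$ is irreducible. So the polynomials of two ordinary pairs have a common factor only if they are equal, which forces
\[
p_x' = p_x, \qquad q_x' = q_x, \qquad (p_y')^2 - (q_y')^2 = p_y^2 - q_y^2.
\]
Vertical lines are special too, so there are at most $k$ choices for $p'$, and then at most two for $q'$. This proves Lemma \ref{lem:factors} for lines.

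\subsection{Other curves}

Now suppose that $d \geq 2$. Call $(p,q) \in P^2$ exceptional if there is an invertible real affine map $T$ such that $T(\gamma) = \gamma$ and $\rho_q \circ T = \rho_p$ on $\gamma$.

\begin{claim}\label{claim:exceptional}
There are $O(kn)$ exceptional pairs.
\end{claim}

\begin{proof}
Let $G$ be the group of isometries preserving $\gamma$. Pach and de Zeeuw \cite{PZ17} showed that an irreducible curve of degree $d$, other than a line or a circle, is preserved by at most $4d$ isometries. If $\gamma$ is a circle, then the $G$-orbit of each point of $P$ is a special curve, by assumption \ref{item:center}. In both cases every orbit contains $O(k)$ points of $P$. It is therefore enough to show that for a fixed $p$, the points $q$ with $(p,q)$ exceptional lie in at most three orbits.

Let $(p,q)$ be exceptional, with affine map $T$. The polynomial $\rho_p - \rho_q \circ T$ has degree at most $2$ and vanishes on $\gamma$. By \eqref{eqn:divides},
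\[
\rho_q \circ T = \rho_p - \lambda g
\]
for some $\lambda \in \RR$, and $\lambda = 0$ if $d \geq 3$. If $d = 2$, let $M_p$ and $M_g$ be the symmetric $3 \times 3$ matrices of the homogenizations of $\rho_p$ and $g$. The matrix $M_g$ is nonsingular, since $g$ is irreducible over $\CC$. The matrix $M_p - \lambda M_g$ is singular, since $\rho_q \circ T$ is a sum of two squares of affine functions. So $\lambda$ is a root of the cubic polynomial $\det(M_p - \lambda M_g)$. In either case, given $p$, there are at most three possibilities for the polynomial $\rho_q \circ T$.

Finally, suppose that $\rho_q \circ T = \rho_{q'} \circ T'$, where $T$ and $T'$ both preserve $\gamma$. Then the affine map $U = T'T^{-1}$ satisfies $\rho_{q'}(Uz) = \rho_q(z)$ for all $z \in \RR^2$. It follows that $Uq = q'$ and that $U$ is an isometry. Since $U$ preserves $\gamma$, the points $q$ and $q'$ lie in the same orbit.
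\end{proof}

\begin{claim}\label{claim:three}
Three distinct ordinary pairs have only finitely many common solutions.
\end{claim}

The idea is that subtracting the three equations leaves linear relations between $a$ and $b$. We will see that these force $b$ to be an affine function of $a$.

\begin{proof}
Write the pairs as $(p,q)$, $(p+u_1, q+v_1)$, and $(p+u_2, q+v_2)$, and suppose that the set $C$ of common solutions is infinite. By \eqref{eqn:finite}, each of $a$ and $b$ takes infinitely many values on any infinite subset of $C$. We extend the dot product bilinearly to $\CC^2$. Subtracting the first equation from the other two, we find that every $(a,b) \in C$ satisfies
\begin{equation}\label{eqn:linear}
2u_i \cdot (a-p) - 2v_i \cdot (b-q) = \abs{u_i}^2 - \abs{v_i}^2 \qquad (i = 1,2).
\end{equation}
We will find an invertible real affine map $T$ such that $b = Ta$ for infinitely many $(a,b) \in C$.

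\case{1}{The vectors $(u_1,v_1)$ and $(u_2,v_2)$ are linearly independent}
If $v_1$ and $v_2$ were dependent, then a combination of the equations \eqref{eqn:linear} would show that $u \cdot a$ is constant on $C$ for some $u \neq 0$. This contradicts \eqref{eqn:divides}, as $d \geq 2$. So $v_1$ and $v_2$ are independent, and by symmetry so are $u_1$ and $u_2$. Solving \eqref{eqn:linear} for $b$ gives the required map $T$.

\case{2}{The two vectors are linearly dependent}
Write $(u_1,v_1) = (u,v)$ and $(u_2,v_2) = (tu,tv)$. Since the three pairs are distinct, $(u,v) \neq 0$ and $t \notin \{0,1\}$. Comparing the two equations in \eqref{eqn:linear} gives $(t^2 - t)(\abs{u}^2 - \abs{v}^2) = 0$. Hence $\abs{u} = \abs{v} \neq 0$, and on $C$ we have
\[
u \cdot (a-p) = v \cdot (b-q).
\]
Let $u^\perp$ and $v^\perp$ be the rotations of $u$ and $v$ by a right angle. We have the identity
\[
\abs{u}^2 \rho_p(a) = (u \cdot (a-p))^2 + (u^\perp \cdot (a-p))^2,
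\]
and likewise for $v$, $q$, and $b$. As $\rho_p(a) = \rho_q(b)$ on $C$, we get
\[
u^\perp \cdot (a-p) = \pm v^\perp \cdot (b-q).
\]
One choice of sign holds on an infinite subset of $C$. On this subset $b = q + M(a-p)$, where $M$ is the orthogonal matrix with $Mu = v$ and $Mu^\perp = \pm v^\perp$. This gives the required map $T$.

\smallskip
In both cases, $g \circ T$ and $\rho_p - \rho_q \circ T$ vanish at infinitely many points of $\gamma_\CC$. By \eqref{eqn:divides}, both are multiples of $g$. Since $g \circ T$ has degree $d$, it is a nonzero scalar multiple of $g$, and so $T(\gamma) = \gamma$. Thus $(p,q)$ is exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:factors} for $d \geq 2$]
Claim \ref{claim:exceptional} bounds the number of exceptional pairs. Each $R_{pq}$ has $O(1)$ irreducible factors over $\CC$. So it is enough to show that an irreducible $h \in \CC[x,x']$ divides $R_{pq}$ for at most $2d^2$ ordinary pairs.

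Suppose it does so for $2d^2+1$ of them, and let $(x,x')$ be a complex zero of $h$. Each of these pairs has a solution $(a,b)$ with $(a_x,b_x) = (x,x')$. Only $d^2$ or fewer points of $\gamma_\CC \times \gamma_\CC$ have these first coordinates, so one of them is a solution of three of the pairs. Now $h$ has infinitely many complex zeros, and there are finitely many triples of pairs. So some triple has infinitely many common solutions, contradicting Claim \ref{claim:three}.
\end{proof}

\section{The energy argument}\label{sec:energy}

It remains to prove Lemma \ref{lem:energy}. Let $1 \leq r \leq \min\{m,\sqrt{n}\}$, and take the partitions given by Lemma \ref{lem:partition}. Define the restricted energy
\[
\sfE_r = \sum_{i,j} \sfE(A_i,P_j).
\]
It counts the quadruples with $\abs{ap} = \abs{bq}$ in which $a$ and $b$ share a block and $p$ and $q$ share a part. We estimate $\sfE_r$ from both sides, and then choose $r$.

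\subsection{A lower bound}

\begin{lemma}\label{lem:lower}
We have $\sfE_r = \Omega(\sfE(A,P)/r^2)$.
\end{lemma}

\begin{proof}
Let $\nu_{ij}(\delta)$ be the number of pairs in $A_i \times P_j$ at distance $\delta$. For each $\delta$, only $O(r^2)$ of these numbers are nonzero, by Lemma \ref{lem:partition}. So the Cauchy--Schwarz inequality gives
\[
\sfE(A,P) = \sum_\delta \Bigl(\sum_{i,j} \nu_{ij}(\delta)\Bigr)^2 = O(r^2) \cdot \sum_\delta \sum_{i,j} \nu_{ij}(\delta)^2 = O(r^2 \sfE_r). \qedhere
\]
\end{proof}

\subsection{An upper bound}

We need the incidence bound of Sharir and Zahl \cite{SZ17}, in the case of a four-dimensional family of curves.

\begin{theorem}[Sharir--Zahl]\label{thm:sz}
Let $F \in \RR[x,x',t_1,\ldots,t_4]$, and let $\Pi \subseteq \RR^2$ be finite. Let $\Gamma \subseteq \RR^4$ be a finite set such that the polynomials $F(\cdot,\cdot,t)$ for $t \in \Gamma$ are nonzero and pairwise coprime. Then for every $\eta > 0$, the number of pairs $(z,t) \in \Pi \times \Gamma$ with $F(z,t) = 0$ is
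\[
O(\abs{\Pi}^{1/2}\abs{\Gamma}^{7/8+\eta} + \abs{\Pi}^{2/3}\abs{\Gamma}^{2/3} + \abs{\Pi} + \abs{\Gamma}),
\]
with an implicit constant depending only on $\deg F$ and $\eta$.
\end{theorem}

\begin{lemma}\label{lem:upper}
For every $\eta > 0$,
\[
\sfE_r = O\left(kmn + \frac{k^{1/8}mn^{7/4+\eta}}{r^{9/4}} + \frac{k^{1/3}m^{4/3}n^{4/3}}{r^2} + \frac{km^2}{r} + \frac{n^2}{r^2}\right).
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:bezout}, any choice of $a$, $p$, and $q$ leaves at most $2d$ choices for $b$. So the $O(kn)$ exceptional pairs $(p,q)$ of Lemma \ref{lem:factors} contribute $O(kmn)$ to $\sfE_r$.

For the other quadruples, let
\begin{align*}
\Pi &= \{(a_x,b_x) \mid \text{$a$ and $b$ lie in the same block}\},\\
\Gamma &= \{(p,q) \mid \text{$(p,q)$ is ordinary, and $p$ and $q$ lie in the same part}\}.
\end{align*}
Then $\abs{\Pi} = O(m^2/r)$ and $\abs{\Gamma} = O(n^2/r^2)$. Each remaining quadruple gives a point $(a_x,b_x) \in \Pi$ and a pair $(p,q) \in \Gamma$ with $R_{pq}(a_x,b_x) = 0$. Different quadruples give different incidences, by assumption \ref{item:coords}.

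Join two distinct pairs in $\Gamma$ if their polynomials have a nonconstant common factor. By Lemma \ref{lem:factors}, this graph has maximum degree $O(k)$. A greedy coloring therefore splits $\Gamma$ into $O(k)$ classes $\Gamma_c$, in each of which the polynomials are pairwise coprime. We apply Theorem \ref{thm:sz} to each class with $\eta/2$ in place of $\eta$, noting that $\abs{\Gamma_c}^{\eta/2} \leq n^\eta$. By concavity, $\sum_c \abs{\Gamma_c}^\theta = O(k^{1-\theta}\abs{\Gamma}^\theta)$ for $0 < \theta \leq 1$. So the total number of incidences is
\[
O(k^{1/8}n^\eta\abs{\Pi}^{1/2}\abs{\Gamma}^{7/8} + k^{1/3}\abs{\Pi}^{2/3}\abs{\Gamma}^{2/3} + k\abs{\Pi} + \abs{\Gamma}).
\]
Substituting the bounds on $\abs{\Pi}$ and $\abs{\Gamma}$ gives the last four terms in the statement.
\end{proof}

\subsection{Choosing the parameter}

Lemmas \ref{lem:lower} and \ref{lem:upper} show that for all $1 \leq r \leq \min\{m,\sqrt{n}\}$,
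\begin{equation}\label{eqn:combined}
\sfE(A,P) = O\left(kmnr^2 + \frac{k^{1/8}mn^{7/4+\eta}}{r^{1/4}} + k^{1/3}m^{4/3}n^{4/3} + km^2r + n^2\right).
\end{equation}
The factor $r^{-1/4}$ in the second term is what proximity gains.

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Set $\eta = \min\{\eps/2, 1/12\}$, and recall that $1 \leq k \leq n$. The third and fifth terms of \eqref{eqn:combined} already appear in Lemma \ref{lem:energy}. We bound the other three, distinguishing three ranges of $m$.

\case{1}{$km^2 \geq n^3$}
Take $r = 1$. We have $m \geq n$, so the first and fourth terms are at most $km^2$. The ratio of the second term to the third is
\[
k^{-5/24}m^{-1/3}n^{5/12+\eta} \leq (km^2)^{-1/6}n^{5/12+\eta} \leq n^{-1/12+\eta} \leq 1.
\]

\case{2}{$km^2 < n^3$ and $km^3 \geq n$}
Take $r = (n/k)^{1/3}$, which lies in the allowed range. The first term is $k^{1/3}mn^{5/3}$ and the second is $k^{5/24}mn^{5/3+\eta}$, so both are at most $k^{1/3}mn^{5/3+\eps}$. The fourth term is
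\[
k^{2/3}m^2n^{1/3} = k^{1/3}m^{4/3}n^{1/3}(km^2)^{1/3} \leq k^{1/3}m^{4/3}n^{4/3}.
\]

\case{3}{$km^3 < n$}
Take $r = m$, which is allowed since $m \leq n^{1/3}$. The first and fourth terms are $km^3n$ and $km^3$, and both are at most $n^2$. The second term is
\[
k^{1/8}m^{3/4}n^{7/4+\eta} = \bigl(k^{1/6}mn^{5/3+4\eta/3}\bigr)^{3/4}\bigl(n^2\bigr)^{1/4} \leq k^{1/3}mn^{5/3+\eps} + n^2.
\]

\smallskip
These cases cover all values of $m$, so the lemma follows.
\end{proof}

Substituting Lemma \ref{lem:energy} into \eqref{eqn:cs} proves Theorem \ref{thm:general}, and with it Theorem \ref{thm:main} and Corollary \ref{cor:structure}.

\end{document}
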